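\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\L{\mathsf L}\def\Sq{\mathsf{Sq}}\def\Tr{\mathsf{Tr}}\def\Hx{\mathsf{Hx}}
\def\Dom{\mathsf D}\def\df{\mathbf d}\def\codf{\boldsymbol\delta}
\def\avec{\mathsf a}\def\chr{\mathbf 1}\def\eps{\epsilon}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Prob{\mathbb P}
\def\E{\mathcal E}\def\K{\mathcal K}\def\O{\mathcal O}\def\Dir{\mathcal D}
\def\Ham{\mathcal H}\def\Lag{\mathcal L}\def\Act{\mathcal J}
\def\Pos{\mathscr M}\def\Tn{\mathcal T_n}\def\e{\mathrm e}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Var}{Var}

\title[Upscaling the Langevin dynamics of screw dislocations]{Upscaling the Langevin dynamics of a crystal containing screw dislocations}
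\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the overdamped Langevin dynamics of an anti--plane lattice model containing finitely many screw dislocations. Hudson proved a Large Deviations Principle for a Markov jump process which was postulated to describe this system, in a convex polygon of diameter $n$ at inverse temperature $\beta\sim n$. We obtain the Large Deviations Principle from the motion of the atoms themselves, in any bounded simply connected domain and throughout the range $\log n\ll\beta\lesssim n$, for as long as the dislocations stay away from each other and from the boundary. The timescale is explicit, including its prefactor. The dislocations follow Discrete Dislocation Dynamics, with a nonlinear mobility if $\beta\sim n$ and a linear one if $\beta\ll n$. On the square and hexagonal lattices all atomistic mechanisms are accounted for, including the nucleation of further dislocations. On the triangular lattice the same is true of the limit law and the lower bound, while the upper bound is unconditional only up to a positive level.
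\end{abstract}

\maketitle

\section{Introduction}

Crystals deform plastically through the motion of dislocations. Simulations of this motion usually rely on Discrete Dislocation Dynamics, in which the velocity of a dislocation is a prescribed function, the \emph{mobility}, of the elastic force upon it. On the atomic scale, however, a dislocation sits in a local minimum of the energy \cite{ADLGP,H17}, and under a weak force it moves only because thermal noise carries the crystal over a barrier. A derivation of Discrete Dislocation Dynamics should therefore begin with the noisy motion of the atoms, and should produce both the mobility and the timescale.

We give such a derivation for straight screw dislocations. The energy is the one used by Hudson \cite{H17}, and the displacements $u$ of the atomic columns follow the overdamped Langevin equation:
\begin{equation}\label{eq:SDE}
E_n(u)=\tfrac12\sum_{e}\dist\big(\df u(e),\Z\big)^2,\qquad
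du=-\nabla E_n(u)\,dt+\sqrt{2/\beta}\,dB .
\end{equation}
The sum runs over the bonds of a lattice domain with diameter of order $n$.

\subsection{Kinetic Monte Carlo models}
Hudson computed the barrier for a dislocation to hop to an adjacent site, and then replaced the crystal by a Kinetic Monte Carlo model. This step rests on three assumptions: waiting times are exponential with Arrhenius rates; correlated jumps and the creation of dislocations do not occur; and the prefactor in the rates is constant. His main theorem is a Large Deviations Principle for the resulting jump process, in a convex lattice polygon with $\beta/n$ fixed.

Later work takes the jump process as given. Hudson, van Meurs and Peletier \cite{HMP} compare it quantitatively with stochastic differential equations and mean--field models, for regularised interactions. Collisions are studied numerically in \cite{HJM}, and for the corresponding diffusion in \cite{MT}. We know of no earlier derivation of the motion law from \eqref{eq:SDE}.

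The reduction of a metastable diffusion to a jump process is well understood in fixed dimension \cite{BEGK,LLN,LMS}. There are also results for bistable systems of growing dimension \cite{BBM}, and for winding numbers of chains of rotators \cite{CoS,BMS}. In the present problem the dimension, the number of wells and the number of transitions all diverge with $\beta$.

\subsection{Energy barriers}
On the scale of large deviations, the second assumption above cannot be justified by comparing barriers. The creation of a dipole has probability $\e^{-C\beta}$, which is of the same order as the probabilities being computed. If extra dislocations could pin an existing one, or help it to travel, the rate functional would change. Our first result, Theorem~\ref{th:landscape}, describes all nearby configurations of bounded excess energy. On the square and hexagonal lattices, each of them which contains extra dislocations decays across a barrier strictly lower than the barrier for a hop.

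\subsection{Upscaling via a Large Deviations Principle}
Our main result, Theorem~\ref{th:LDP}, gives the large deviations of the dislocation positions under \eqref{eq:SDE}. None of the three assumptions is made, the domain need not be convex or polygonal, and $\beta$ may be anywhere in the range $\log n\ll\beta\lesssim n$. One part of the upper bound remains open for the triangular lattice; see \S\ref{sec:remarks}.

The proof draws on several known ideas. The splitting of the Gibbs measure into Gaussian and Coulomb parts goes back to Villain \cite{V}. The upper bound uses the exponential weights of Agmon and Davies \cite{Ag,Da}, and the lower bound uses Nash's logarithmic functional \cite{N}. The one--dimensional calculation across a barrier is a form of the cell problem of \cite{AMPSV,LMPR,PS}. Lemma~\ref{lem:virial} is a lattice analogue of the virial identity for point vortices \cite{ON}.

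\subsection{Structure and notation}
\S\ref{sec:prelim} sets up the geometry and \S\ref{sec:results} states the results. Theorem~\ref{th:landscape} is proved in \S\ref{sec:landscape}. After the Gaussian estimates of \S\ref{sec:gauss}, Theorem~\ref{th:LDP} is proved in \S\ref{sec:upper} and \S\ref{sec:lower}.

Limits are taken as $n\to\infty$, and $n$ is always sufficiently large. We assume throughout that $\beta=\beta_n$ satisfies
\begin{equation}\label{eq:regime}
\beta/\log n\to\infty,\qquad \theta_n:=\beta/n\to\theta\in[0,\infty).
\end{equation}
In particular every power of $n$ is $\e^{o(\beta)}$. In expressions $\e^{-c\beta}$ and $n^C$, the constants may depend on all fixed parameters. Other constants depend on the small parameters $\eps,\eta$ only where a subscript says so.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattice complexes}
We use the discrete calculus of \cite{AO,H17}. Let $\L$ be the square, triangular or hexagonal lattice $\Sq$, $\Tr$ or $\Hx$, with unit edges. Its faces are regular $q$--gons, with $q=4,3,6$ respectively. We identify faces with their centres, which form the dual lattice $\L^*$. Let $\avec_1,\dots,\avec_q$ be the vectors from one fixed face to its neighbours. If $q=3$, faces are of two types $\pm$, and a face $f$ of type $\pm$ has neighbours $f\pm\avec_j$ of type $\mp$. If $q\ne3$ there is one type, and quantities which carry a label $\pm$ are independent of it. Set
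\[
R:=1-2/q,\qquad c_0:=R/8,\qquad \sigma:=\tan(\pi/q)/2\pi .
\]

Let $\Dom\subset\R^2$ be a bounded simply connected domain. Let $\Dom_n\subset n\Dom$ be a union of closed faces, homeomorphic to a closed disc, such that each compact subset of $\Dom$ eventually lies in $n^{-1}\Dom_n$. Forms of degree $0,1,2$ are functions on the vertices, oriented edges and faces of $\Dom_n$. We write $\df$ for the differential and $\codf$ for its adjoint. Inner products count each edge once, and $\|\cdot\|$ is the $\ell^2$ norm. The $1$--form $\chr_l$ equals $\pm1$ on $\pm l$ and vanishes elsewhere.

On $2$--forms, $\df\codf$ is the Laplacian of $\L^*$ with zero values outside $\Dom_n$. Let $G_n$ be its inverse, and let $P$ be the orthogonal projection of $1$--forms onto gradients. For a $2$--form $\mu$ and an oriented edge $l$, set
\[
\alpha_\mu:=\codf G_n\mu,\qquad W(\mu):=\tfrac12\|\alpha_\mu\|^2,\qquad
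R_l:=\|P\chr_l\|^2\le1,\qquad \mu^l:=\mu-\df\chr_l .
\]
We call the passage from $\mu$ to $\mu^l$ a \emph{move}; it carries a unit charge across $l$. Since $\alpha_{\df z}=(1-P)z$ for every $1$--form $z$,
\begin{equation}\label{eq:move}
W(\mu^l)-W(\mu)=\tfrac12-\alpha_\mu(l)-\tfrac12R_l .
\end{equation}
The corresponding objects on the infinite lattice are $G_\infty$, normalised to vanish on the diagonal, $\alpha^\infty_\mu$ and $P_\infty$. As $G_\infty=-1/q$ for adjacent faces, $\|P_\infty\chr_l\|^2=R$.

\subsection{Green's functions}
Let $-\log|x-y|+\mathfrak h(x,y)$ be the Dirichlet Green's function of $\Dom$. Our lattices are isoradial, so the following facts are contained in \cite[Theorem 2.5, Corollary 2.8, Proposition 2.11 and \S3]{CS}.
\begin{itemize}
\item[(G1)] $G_\infty(f,f')=-\sigma\log|f-f'|+\mathrm{const}+O(|f-f'|^{-2})$.
\item[(G2)] A function which is harmonic and bounded by $1$ in a ball of radius $s$ has differences at most $C/s$ at the centre.
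\item[(G3)] Suppose that $|\varphi|\le1$, that $\varphi=0$ outside $\Dom_n$, and that $\varphi$ is harmonic on the part of $\Dom_n$ within distance $s$ of $f$. Then $|\varphi(f)|\le C(\dist(f,\partial\Dom_n)/s)^c$.
\item[(G4)] $(G_n-G_\infty)(f,f')-\sigma\log n-\mathrm{const}$ converges to $\sigma\mathfrak h(f/n,f'/n)$ locally uniformly in $\Dom\times\Dom$, together with its rescaled first differences.
\end{itemize}

\begin{lemma}\label{lem:green}
\textup{(a)} Uniformly in $n$, $P\chr_l(e)\to0$ as $\dist(l,e)\to\infty$, and $\|P\chr_l-P_\infty\chr_l\|_\infty\to0$ as $\dist(l,\partial\Dom_n)\to\infty$.

\textup{(b)} $\|\alpha_{\chr_f}-\alpha^\infty_{\chr_f}\|_\infty\to0$, uniformly for $f/n$ in a compact subset of $\Dom$. Moreover $\alpha^\infty_{\chr_f}=1/q$ on $\partial f$, and the supremum of $|\alpha^\infty_{\chr_f}|$ over all other edges is less than $1/q$.

\textup{(c)} There are $0$--forms $v_l$ with $\df v_l=P\chr_l$ and $\max_l\|v_l\|^2=o(n^2)$.
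\end{lemma}

\begin{proof}
(a) The function $\varphi_l:=G_n\df\chr_l$ is harmonic away from $l$, and $|\varphi_l|\le1$ by the maximum principle. Off $l$ we have $P\chr_l=-\codf\varphi_l$. Let $s=\dist(l,e)$, and apply (G2) if $\dist(e,\partial\Dom_n)\ge\sqrt s$ and (G3) otherwise. For the second claim it remains to consider $e$ near $l$. There we apply (G2) to the bounded harmonic function $\varphi_l-G_\infty\df\chr_l$.

(b) On compact sets the convergence follows from (G4). Outside a large compact set, $G_n(f,\cdot)$ is small by (G4) and the maximum principle. Next, let $e$ be an edge with non--zero current $\alpha^\infty_{\chr_f}(e)$ which is not a side of $f$. It lies on the boundary of a superlevel set of $G_\infty(f,\cdot)$ containing $f$ and its neighbours. This set has more than $q$ boundary edges, which carry positive currents of sum $1$. Among them are the $q$ rotations of $e$ about $f$, so the current through $e$ is less than $1/q$. The currents decay at infinity by (G1).

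(c) The oscillation of $v_l$ is at most $R_l\le1$, by the maximum principle. Suppose that $l/n\to y\in\overline\Dom$. By (b), $\varphi_l(f)=\alpha_{\chr_f}(l)\to0$ locally uniformly for $f/n\in\Dom\setminus\{y\}$, so $P\chr_l=o(1/n)$ there by (G2). Hence $v_l$ is within $o(1)$ of a constant at all but $o(n^2)$ vertices. We subtract that constant.
\end{proof}

\subsection{Dislocation configurations}
We regard $u$ as a point of the flat torus $\Omega$ of $0$--forms modulo constants and integer--valued forms. A \emph{lift} of $u$ is a $1$--form $\alpha$ such that $\alpha-\df u$ is integer--valued. Its \emph{configuration} is the integer $2$--form $\mu=\df\alpha$, and its \emph{fluctuation} is $\zeta:=P\alpha=\alpha-\alpha_\mu$. A lift with $\|\alpha\|_\infty\le\frac12$ is a \emph{bond--length form}. It is unique for almost every $u$, and $E_n(u)=W(\mu)+\frac12\|\zeta\|^2$.

Fix Burgers vectors $b_1,\dots,b_m\in\{\pm1\}$. Let $\Pos$ be the set of $m$--tuples of distinct points of $\Dom$, modulo permutations preserving the $b_i$. It is locally isometric to $\R^{2m}$, and $\K$ always denotes a compact subset of it. A configuration is \emph{bare} if it equals $\sum_ib_i\chr_{f_i}$ with distinct faces $f_i$, and its position is then $(f_i/n)_i\in\Pos$.

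For a general $\mu$, the \emph{excess} $\exc(\mu)$ is the least number of moves needed to reach a bare configuration. We fix a nearest bare configuration and call its position $X(\mu)$. We write $\mu(u)$ for the configuration of the bond--length form of $u$, choosing one of largest excess if there are several. Set
\[
\Sigma(N,\K):=\{\mu:\exc(\mu)\le N,\ X(\mu)\in\K\}.
\]
This set has at most $n^C$ elements. A bounded number of moves changes the position of one of its elements by $O(1/n)$, because the net charge in a suitable bounded neighbourhood of each dislocation is conserved.

The renormalised energy is
\[
\E(x):=\frac\sigma2\Big(-\sum_{i\ne j}b_ib_j\log|x_i-x_j|+\sum_{i,j}b_ib_j\,\mathfrak h(x_i,x_j)\Big).
\]
Let $\mu$ be bare with position $x\in\K$. A \emph{hop} is a move $\nu=\mu^l$ which displaces one dislocation, say the $i$th, by a nearest--neighbour vector $\avec$. For a constant $W_n$, and uniformly on $\K$,
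\begin{equation}\label{eq:bare}
\begin{gathered}
W(\mu)=W_n+\E(x)+o(1),\qquad W(\nu)-W(\mu)=n^{-1}\big(\partial_i\E(x)\cdot\avec+o(1)\big),\\
R_l=R+O(n^{-2}),\qquad \sum_{\avec}\big(W(\nu)-W(\mu)\big)=O(n^{-2}).
\end{gathered}
\end{equation}
The first line follows from (G1) and (G4). The estimate of $R_l$ follows by applying (G2) in each variable of $G_n-G_\infty$. The last estimate follows from \eqref{eq:move}, since the values $\alpha_\mu(l)$ for the $q$ hops of one dislocation sum to $1$.

\subsection{The Gibbs measure}
Let $\gamma_\mu$ be the law of $\alpha_\mu+\zeta$, where $\zeta$ is a centred Gaussian with covariance $P/\beta$, and let $\Pi_\mu:=\e^{-\beta W(\mu)}$. The \emph{cells} $C_\mu:=\{\alpha:\df\alpha=\mu,\ \|\alpha\|_\infty\le\frac12\}$ are convex and tile $\Omega$. We normalise the Gibbs measure $\e^{-\beta E_n}du$ as
\[
\Pi:=\sum_\mu\Pi_\mu\,\gamma_\mu|_{C_\mu}.
\]
The drift in \eqref{eq:SDE} is bounded, so the equation has a unique solution in law. It is reversible for $\Pi$, with Dirichlet form $\Dir(\phi):=\beta^{-1}\int|\nabla\phi|^2d\Pi$. Gradients are always taken in $u$, functions on $\Omega$ are viewed as periodic functions of $\alpha$, and $\|\phi\|_\Pi$ is the norm in $L^2(\Pi)$.

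We need two facts. First, the non--zero eigenvalues of $\codf\df$ are at least $n^{-C}$. By the Brascamp--Lieb inequality \cite{BL}, $\gamma_\mu$ conditioned on any convex set therefore satisfies
\begin{equation}\label{eq:poincare}
\Var\phi\le n^C\beta^{-1}\,\mathbb E|\nabla\phi|^2 .
\end{equation}
Second, suppose that $\Phi\ge0$ vanishes unless the bond--length form has at most $N$ edges with $|\alpha(e)|\ge0.45$. Then
\begin{equation}\label{eq:villain}
\sum_\mu\Pi_\mu\,\gamma_\mu(\Phi)\le C_N\int\Phi\,d\Pi .
\end{equation}
Indeed, the measure on the left has density $\prod_e\sum_{j\in\Z}\e^{-\beta[(\alpha(e)+j)^2-\alpha(e)^2]/2}$ with respect to $\Pi$. Each factor is at most $3$, and all but $N$ are at most $1+C\e^{-\beta/20}$.

\section{Main Results}\label{sec:results}

\subsection{Energy barriers}
The least value of $\frac12\|\zeta\|^2$ for which $\alpha_\mu+\zeta$ reaches $\frac12$ on some edge is
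\[
\mathcal B(\mu):=\min_l\frac{\big(\frac12-\alpha_\mu(l)\big)_+^2}{2R_l}.
\]
For bare configurations this tends to $c_0$, the barrier found in \cite{H17}.

\begin{theorem}\label{th:landscape}
\textup{(1)} For each $K>0$ there is $N_1$ such that, for all $N$ and $\K$, uniformly for $\mu\in\Sigma(N,\K)$,
\[
W(\mu)\ge W_n+\E(X(\mu))+K\chr_{\{\exc(\mu)>N_1\}}-o(1).
\]

\textup{(2)} Suppose that $\L\in\{\Sq,\Hx\}$, or that $N\le1$. Then there is $\kappa\in(0,c_0)$ such that $\mathcal B(\mu)\le c_0-\kappa$ for all large $n$ and all $\mu\in\Sigma(N,\K)$ which are not bare.
\end{theorem}

\subsubsection*{Strategy of proof}
We split $\mu$ into well--separated clusters of charges. A spanning forest formula bounds the number of charges in a cluster by its energy, which leads to (1). For (2), an exact virial identity shows that no non--trivial cluster of total charge $0$ or $\pm1$ is free of forces.

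\subsection{Asymptotics for the Langevin dynamics}
The rate of an unforced hop and the timescale of observation are
\begin{equation}\label{eq:rate}
r_n:=\sqrt{\frac{\beta}{8\pi R}}\;\e^{-\beta c_0},\qquad \Tn:=\frac{n^2}{\beta r_n}.
\end{equation}
Let $Z(\mathsf z):=\sum_j\e^{\mathsf z\cdot\avec_j}$. For $x\in\Pos$ and $p\in\R^{2m}$, set $\mathsf y_i:=\frac\theta2\partial_i\E(x)$ and $\mathsf z_i:=\theta p_i-\mathsf y_i$, and define
\begin{equation}\label{eq:ham}
\mathsf M_i:=\begin{pmatrix}-Z(-\mathsf y_i)&Z(\mathsf z_i)\\ Z(-\mathsf z_i)&-Z(\mathsf y_i)\end{pmatrix},\qquad
\Ham_\theta(x,p):=\theta^{-2}\sum_{i=1}^m\lambda_{\max}(\mathsf M_i).
\end{equation}
For $q\ne3$ we have simply $\lambda_{\max}(\mathsf M_i)=\sum_j[\cosh(\mathsf z_i\cdot\avec_j)-\cosh(\mathsf y_i\cdot\avec_j)]$. The Hamiltonian extends smoothly to $\theta=0$, where
\[
\Ham_0(x,p)=\mathsf m\,\big(|p|^2-p\cdot\nabla\E(x)\big),\qquad \mathsf m:=\tfrac q4\cot^2\tfrac\pi q .
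\]
It is superlinear in $p$ with positive definite Hessian, since $\log Z$ has positive definite Hessian and sums of log--convex functions are log--convex. Let $\Lag_\theta$ be its Legendre transform in $p$. Set
\[
\Act_t(x):=\int_0^t\Lag_\theta(x,\dot x)\,ds
\]
if $x:[0,t]\to\Pos$ is absolutely continuous and starts at a given point $x_0$, and $\Act_t(x):=\infty$ otherwise.

Let $\mu^n$ be bare configurations with $X(\mu^n)\to x_0$. Start \eqref{eq:SDE} from $\Pi$ conditioned on $C_{\mu^n}$, and write $u_t:=u(\Tn t)$ and $X^n_t:=X(\mu(u_t))$. Fix $T>0$ and a relatively compact open set $U\subset\Pos$ containing $x_0$. Put
\[
\tau_n:=T\wedge\inf\{t:X^n_t\notin U\},\qquad \mathsf e_n:=\sup_{t\le\tau_n}\exc(\mu(u_t)).
\]
Let $\mathcal F_{K,\eps}$ be the event that $\sup_{t\le\tau_n}|X^n_t-x(t)|>\eps$ for every path $x$ with $\Act_{\tau_n}(x)\le K$. We state the Large Deviations Principle in the form used by Freidlin and Wentzell \cite{FW}.

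\begin{theorem}\label{th:LDP}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item On each of the three lattices, for every continuous $x:[0,T]\to\Pos$ and every $\eps>0$,
\[
\liminf\beta^{-1}\log\Prob\big[\,|X^n_t-x(t)|<\eps\text{ and }\exc(\mu(u_t))\le1\text{ for all }t\le T\,\big]\ge-\Act_T(x).
\]
\item If $\L=\Sq$ or $\L=\Hx$, then for every $K>0$ there is $N$ such that, for every $\eps>0$,
\[
\limsup\beta^{-1}\log\Prob\big[\mathcal F_{K,\eps}\text{ or }\mathsf e_n>N\big]\le-K .
\]
\item If $\L=\Tr$, the conclusion of \textup{(2)} holds for $K\le K_*$, where $K_*>0$ is an absolute constant. Moreover, for every $K>0$ and $\eps>0$,
\[
\limsup\beta^{-1}\log\Prob\big[\mathcal F_{K,\eps}\text{ and }\mathsf e_n\le1\big]\le-K .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:DDD}
For a force $F\in\R^2$, let $\mathsf z=\theta F/2$ and define the mobility
\[
\mathcal M_\theta[F]:=\frac{Z(-\mathsf z)\nabla Z(\mathsf z)-Z(\mathsf z)\nabla Z(-\mathsf z)}{\theta\,\big(Z(\mathsf z)+Z(-\mathsf z)\big)},\qquad \mathcal M_0[F]:=\mathsf mF .
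\]
Suppose that the solution of $\dot x_i=\mathcal M_\theta[-\partial_i\E(x)]$, $x(0)=x_0$, exists in $\Pos$ on $[0,T]$. Then on each of the three lattices, for every $\eps>0$ there is $c>0$ such that
\[
\Prob\Big[\sup_{t\le T}|X^n_t-x(t)|>\eps\Big]\le\e^{-c\beta}\qquad\text{for all large }n.
\]
\end{corollary}

\subsubsection*{Strategy of proof}
Within a cell the dynamics relaxes in polynomial time, by \eqref{eq:poincare}. Almost all of the flux between adjacent bare cells passes through a layer of thickness $O(1/\beta)$, which we call a gate, and there the problem is one--dimensional. For the upper bound we build a weight which has the optimal profile in each gate and is constant on the typical part of every other cell. Theorem~\ref{th:landscape} shows that the remaining states do not contribute. For the lower bound we follow the average of the logarithm of the probability against a density which travels along the path.

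\subsection{Remarks on the model}\label{sec:remarks}
\subsubsection*{Comparison with the jump process}
For $\theta>0$, \eqref{eq:ham} is the Hamiltonian of \cite{H17} with $B=\theta/2$, up to the normalisation of time, speed, $\E$ and the lattice vectors. A general stiffness $\lambda$ is recovered by replacing $\beta$ and $t$ with $\lambda\beta$ and $\lambda t$. The Kinetic Monte Carlo model thus has the right large deviations when its rates are $r_n\e^{-\beta(W(\nu)-W(\mu))/2}$. The prefactor is the same for all hops, as was assumed in \cite{H17}, but it grows like $\beta^{1/2}$, as in Kramers' formula for a cusp \cite{Kr}. The linear mobility was obtained in \cite{H17}, following \cite{BP}, through a second limit in the parameters. Here it arises directly whenever $\log n\ll\beta\ll n$.

\subsubsection*{What is not proved}
We have not proved statement (2) for $\L=\Tr$ and large $K$. The only missing ingredient is Lemma~\ref{lem:virial} for $q=3$; given that, the proof applies unchanged. As in \cite{H17}, we use the piecewise quadratic form of the energy, and we do not continue the motion past a collision or an exit from $\Dom$.

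\section{Proof of Theorem~\ref{th:landscape}}\label{sec:landscape}

\subsection{Integer charges on the infinite lattice}
For any $1$--form $z$ on $\Dom_n$, the form $Pz-z$, extended by zero, is divergence--free. Hence
\begin{equation}\label{eq:rayleigh}
\|Pz\|^2=\|P_\infty z\|^2+\|Pz-P_\infty z\|^2 .
\end{equation}

\begin{lemma}\label{lem:mindist}
If $z$ is integer--valued and $\codf z\ne0$, then $\|Pz\|^2\ge\|P_\infty z\|^2\ge R$. In particular $R_l\ge R$, and $|P_\infty\chr_l(e)|\le R/2$ for $e\ne\pm l$.
\end{lemma}

\begin{proof}
We have $\|P_\infty z\|^2=\<\rho,G^\L\rho\>$, where $\rho=\codf z$ has sum zero and $G^\L$ is the Green's function of $\L$. Suppose that $\rho$ contains at least two positive unit charges, and remove one. The potential of the others tends to $+\infty$ at infinity, so it attains its minimum at a negative charge. Placing the removed charge there does not increase the energy, and it reduces $\|\rho\|_1$. Repeating this, we reach a single pair of opposite charges. By the maximum principle its energy is at least that of an adjacent pair, which is $R$. For the last claim take $z=\chr_l\pm\chr_e$.
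\end{proof}

\begin{lemma}\label{lem:virial}
Let $q\in\{4,6\}$. Let $\mu:\L^*\to\Z$ have finite support, total charge $Q\in\{0,\pm1\}$, and $\|\mu\|_1\ge2$. Then $\|\alpha^\infty_\mu\|_\infty>1/q$.
\end{lemma}

\begin{proof}
Suppose not. Place the origin in $\L^*$, rescale so that $|\avec_j|=1$, and let $\varphi=G_\infty\mu$. Since $\mu(x)=\sum_j(\varphi(x)-\varphi(x+\avec_j))$, we have $|\mu|\le1$, and
\begin{equation}\label{eq:balanced}
\varphi(x+\avec_j)=\varphi(x)-\mu(x)/q\qquad\text{for all }j,\text{ whenever }\mu(x)\ne0 .
\end{equation}
Thus $\sum_x\mu(x)\sum_j(x\cdot\avec_j)\varphi(x+\avec_j)=0$. The field $V(x):=\sum_j\avec_jG_\infty(x+\avec_j,0)$ is odd, so this can be written as
\[
\sum_{x,y}\mu(x)\mu(y)\,(x-y)\cdot V(x-y)=0 .
\]
Let $\mathbb T$ be the Brillouin zone, with area $|\mathbb T|$, and let $\int_{\mathbb T}$ denote the normalised integral. With $\lambda(k):=\sum_j(1-\cos k\cdot\avec_j)$, we have $V(x)=\int_{\mathbb T}i\e^{ik\cdot x}\nabla\log\lambda$. As a distribution, $\Delta\log\lambda=4\pi\delta_0-S$, where $S:=(|\nabla\lambda|^2-\lambda\Delta\lambda)/\lambda^2$ is bounded. Integration by parts gives $x\cdot V(x)=\int_{\mathbb T}\e^{ik\cdot x}S-4\pi/|\mathbb T|$, and therefore
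\begin{equation}\label{eq:virial}
\int_{\mathbb T}S\,|\hat\mu|^2=4\pi Q^2/|\mathbb T| .
\end{equation}

\emph{The case $q=6$.} Choose three of the $\avec_j$ with sum zero, let $k_j=k\cdot\avec_j$, and write $\sum_{j=1}^3\e^{ik_j}=A+iB$. Then $\lambda=6-2A$, $\Delta\lambda=2A$, and $\sum\cos2k_j=A^2-B^2-2A$. Hence
\[
|\nabla\lambda|^2=6\sum\sin^2k_j-2B^2=9+6A-3A^2+B^2,\qquad S=\tfrac14+B^2/\lambda^2 .
\]
The left side of \eqref{eq:virial} is at least $\frac14\|\mu\|^2\ge\frac12$. The right side is at most $\sqrt3/2\pi<\frac12$, a contradiction.

\emph{The case $q=4$.} Here $S=8(1-\cos k_1)(1-\cos k_2)/\lambda^2$. Let $\nu\ne0$ be the mixed second difference of $\mu$. Then \eqref{eq:virial} reads $\int_{\mathbb T}|\hat\nu|^2\lambda^{-2}=Q^2/2\pi$. So $|Q|=1$, and $\mu$ has at least three charges. Summing over unordered pairs,
\[
t:=\|\nu\|^2=4\|\mu\|^2-4\sum_{|x-y|=1}\mu(x)\mu(y)+2\sum_{|x-y|=\sqrt2}\mu(x)\mu(y).
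\]
By \eqref{eq:balanced}, equal charges are never adjacent. Hence $t$ is at least the number of diagonal bonds leaving the support of $\mu$. The diagonal bonds form two copies of $\Z^2$, in which three or more points have at least $8$ boundary bonds. Thus $t\ge8$.

The row and column sums of $\nu$ vanish, so its support meets at least two rows and two columns, and at least $8$ nearest--neighbour bonds leave it. Therefore
\[
\int_{\mathbb T}\lambda|\hat\nu|^2=8t-\sum_{|x-y|=1}(\nu(x)+\nu(y))^2\le8(t-1).
\]
Jensen's inequality now gives the contradiction
\[
\frac1{2\pi}=\int_{\mathbb T}\frac{|\hat\nu|^2}{\lambda^2}\ge\frac{t^3}{64(t-1)^2}\ge\frac8{49}>\frac1{2\pi}.\qedhere
\]
\end{proof}

\subsection{Decomposition into clusters}
It suffices to prove the theorem along a subsequence of an arbitrary sequence $\mu\in\Sigma(N,\K)$. Write $\mu=\mu_0+\df z$, where $\mu_0=\sum b_i\chr_{f_i}$ has position $X(\mu)$ and $\|z\|_1\le N$. Along a subsequence, $z=\sum_iz_i+\sum_jz'_j$, where the pieces have fixed shapes, $z_i$ stays at a fixed offset from $f_i$, and all other mutual distances between the pieces and the $f_i$ diverge. The \emph{clusters} are $\mu_i:=b_i\chr_{f_i}+\df z_i$ and $\mu'_j:=\df z'_j$. We expand $W(\mu)-W(\mu_0)=\<\alpha_{\mu_0},z\>+\frac12\|(1-P)z\|^2$ and apply Lemma~\ref{lem:green} to obtain
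\begin{equation}\label{eq:clusters}
W(\mu)-W(\mu_0)=\sum_i\tfrac12\<\mu_i,G_\infty\mu_i\>+\sum_jW(\mu'_j)+o(1).
\end{equation}

\subsection{Proof of (1)}
Since $\|\df\codf\|\le2q$, we have $W(\mu'_j)\ge\|\mu'_j\|_1/4q$. It is therefore enough to prove two claims. Each term in \eqref{eq:clusters} is non--negative. If a term is at most $K$, then $C(K)$ moves reduce that cluster to a single unit charge (for $\mu_i$) or to zero (for $\mu'_j$), where $C(K)$ does not depend on $N$.

\subsubsection*{The number of charges}
For $\mu'_j$ this is at most $4qK$. For $\mu_i$ we may assume that $b_i=1$. Identify all faces outside $\Dom_n$ to a root, and let $\mathsf t$ be the number of spanning trees of the resulting dual graph. For a spanning forest with two components, let $A$ be the component without the root. By the matrix--tree theorem \cite{Ch}, $\mathsf t\,G_n(f,f')$ counts the forests with $f,f'\in A$. With (G4), this gives
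\[
\<\mu_i,G_\infty\mu_i\>+o(1)=\<\mu_i,G_n\mu_i\>-\sum_f\mu_i(f)G_n(f,f)=\frac1{\mathsf t}\sum_{\text{forests}}\mu_i(A)\big(\mu_i(A)-1\big).
\]
Every summand is non--negative, because $\mu_i(A)$ is an integer. For $f$ in the cluster, at least $c\,\mathsf t$ forests have $A=\{f\}$. Indeed, a spanning tree is turned into such a forest by deleting the edges at $f$ and reconnecting along the cycle surrounding $f$, and this map is boundedly many--to--one. Hence $\<\mu_i,G_\infty\mu_i\>\ge c\|(\mu_i)_-\|_1$. In both cases the cluster has $k\le C(K)$ unit charges.

\subsubsection*{The distances between charges}
Let $\mathcal C_s$ be the partition of the support of the cluster into classes connected by steps of length at most $s$. Distinct points $f,f'$ first share a class at a scale between $|f-f'|/k$ and $|f-f'|$. By (G1),
\[
\<\mu_i,G_\infty\mu_i\>=\sigma\int_1^\infty\Big(\sum_{A\in\mathcal C_s}\mu_i(A)^2-1\Big)\frac{ds}s+O(k^2\log2k).
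\]
The integrand is a non--negative integer, so it vanishes for some $s\le C(K)$. At that scale one class has charge $b_i$ and the others are neutral. Each class has diameter at most $ks$, so $C(K)$ moves suffice.

For $\mu'_j$, let $\Lambda>2k$ and choose $s\in[1,\Lambda^k]$ with $\mathcal C_s=\mathcal C_{\Lambda s}$. Suppose that a class has non--zero charge and lies further than $\Lambda s$ from $\partial\Dom_n$. In the formula $2W(\mu'_j)=\sup_\varphi\<\mu'_j,\varphi\>^2/\|\codf\varphi\|^2$, take a logarithmic cutoff between the radii $ks$ and $\Lambda s$ around that class. This gives $K\ge c\log(\Lambda/k)$, which is false for a suitable $\Lambda=\Lambda(K)$. So each class is neutral or close to the boundary, and $C(K)$ moves remove it. \qed

\subsection{Proof of (2)}
If $\mu$ is not bare, then some $\mu'_j\ne0$ or some $\|\mu_i\|_1\ge2$. Consider such a cluster.

Suppose first that its distance to $\partial\Dom_n$ diverges. By Lemma~\ref{lem:green}, $\alpha_\mu$ converges near the cluster to the field of the cluster on the infinite lattice. This field exceeds $1/q$ on some edge. For $q\ne3$ that is Lemma~\ref{lem:virial}. For $N=1$ the cluster comes from one move across an edge $l$ which is not a hop, so the field on $l$ is $\lim\alpha_{\mu_0}(l)-2/q<-1/q$ by Lemma~\ref{lem:green}(b). Since $\frac12-\frac1q=\frac R2$ and $R_l\ge R$ for all edges, $\limsup\mathcal B(\mu)<c_0$.

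Suppose instead that the cluster stays at bounded distance from $\partial\Dom_n$. A charged face has a side $l$ with $\alpha_\mu(l)\ge1/q$, so it suffices to show that $\liminf R_l>R$. Seen from $l$, the faces outside $\Dom_n$ converge along a subsequence to a set containing an infinite path of $\L^*$. By \eqref{eq:rayleigh}, $\liminf R_l-R$ is at least the Dirichlet energy of $\varphi:=G_\infty\df\chr_l$ along this path. Now $\varphi$ tends to zero at infinity and is odd under reflection in the line containing $l$. By the maximum principle it vanishes only on that line, which contains no two adjacent points of $\L^*$. Hence $\varphi$ is not constant along the path. \qed

\section{Gaussian estimates}\label{sec:gauss}

\subsection{Atypical fluctuations and non--bare configurations}
On the set where the fluctuation is large, the Poincar\'e inequality improves.

\begin{lemma}\label{lem:hardy}
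For each $\lambda>0$, uniformly in $\mu$ and $\phi$,
\[
\int_{\|\zeta\|_\infty\ge3\lambda}\big(\phi-\gamma_\mu(\phi)\big)^2d\gamma_\mu\le\frac{o(n^2)}{\beta^2}\int|\nabla\phi|^2d\gamma_\mu .
\]
\end{lemma}

\begin{proof}
Assume that $\gamma_\mu(\phi)=0$. For oriented edges $e$, put
\[
a_e:=\frac{\e^{\lambda\beta(\zeta(e)-3\lambda)}}{1+\sum_{e'}\e^{\lambda\beta(\zeta(e')-3\lambda)}},\qquad a:=\sum_ea_e\le1 .
\]
Then $a\ge\frac12$ where $\|\zeta\|_\infty\ge3\lambda$. With $v_e$ from Lemma~\ref{lem:green}(c), Gaussian integration by parts gives
\[
\beta\int\phi^2\sum_ea_e\zeta(e)\,d\gamma_\mu=\int\sum_e v_e\cdot\nabla(a_e\phi^2)\,d\gamma_\mu .
\]
We have $\sum_ev_e\cdot\nabla a_e=\lambda\beta\big(\sum a_eR_e-\|P\sum a_e\chr_e\|^2\big)\le\lambda\beta a$. Separating the edges with $\zeta(e)<2\lambda$, we also have $\sum a_e\zeta(e)\ge2\lambda a-n^C\e^{-\lambda^2\beta}$. Hence
\[
\lambda\beta\int a\phi^2d\gamma_\mu\le2\max_e\|v_e\|\int a|\phi||\nabla\phi|\,d\gamma_\mu+\e^{-c\beta}\int\phi^2d\gamma_\mu .
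\]
The Cauchy--Schwarz inequality and \eqref{eq:poincare} complete the proof.
\end{proof}

\begin{lemma}\label{lem:steep}
Let $\kappa\in(0,c_0)$, and let $\phi\in H^1(\Omega)$ be supported as in \eqref{eq:villain}. Then
\[
\e^{-\beta(c_0-\kappa)}\sum_{\mathcal B(\mu)\le c_0-\kappa}\Pi_\mu\gamma_\mu(\phi^2)\le\e^{o(\beta)}\big(\Dir(\phi)+r_n\|\phi\|_\Pi^2\big).
\]
\end{lemma}

\begin{proof}
Let $l$ attain $\mathcal B(\mu)$, let $\nu=\mu^l$, and let $s=\sqrt{2R_l(c_0-\kappa)}$. Then $\frac12-\alpha_\mu(l)\le s\le R_l/2$. The set $A=\{\zeta(l)\ge s\}$ has $\gamma_\mu(A)=\e^{-\beta(c_0-\kappa)+o(\beta)}$. On $A$ we have $\|\alpha-\chr_l\|\le\|\alpha\|$, so the map $\alpha\mapsto\alpha-\chr_l$ sends $\Pi_\mu\gamma_\mu|_A$ to a measure below $\Pi_\nu\gamma_\nu$. This map preserves $\phi$. Comparing $\phi$ on $A$ with both of its means gives
\[
\Pi_\mu\gamma_\mu(A)\gamma_\mu(\phi)^2\le3\Pi_\mu\Var_{\gamma_\mu}\phi+3\Pi_\nu\Var_{\gamma_\nu}\phi+3\Pi_\mu\gamma_\mu(A)\gamma_\nu(\phi)^2 .
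\]
By \eqref{eq:move},
\[
\Pi_\mu\gamma_\mu(A)\le\Pi_\nu\e^{\beta(s-R_l/2-s^2/2R_l)}=\Pi_\nu\e^{-\beta(R_l-s)^2/2R_l}\le\Pi_\nu\e^{-\beta c_0}.
\]
Now sum over $\mu$. Each $\nu$ occurs at most $Cn^2$ times, so \eqref{eq:poincare} and \eqref{eq:villain} give the claim.
\end{proof}

\subsection{Gates}\label{sec:gates}
Fix a small $\eta>0$ and put $M:=\eta^{-1/2}$. We write $\varepsilon_\eta$ for quantities which are uniformly small when first $n\to\infty$ and then $\eta\to0$.

Let $\mu$ be bare with position in $\K$, and let $\nu=\mu^l$ be a hop. Define the conductance and the transition state by
\[
c_{\mu\nu}:=r_n\sqrt{\Pi_\mu\Pi_\nu},\qquad
\alpha^*:=\alpha_\mu+\big(\tfrac12-\alpha_\mu(l)\big)R_l^{-1}P\chr_l=\alpha_\mu+\big(\tfrac12+O(\tfrac1n)\big)P\chr_l .
\]
The form $\omega:=\frac12\df\codf\chr_l$ has bounded support, and $\omega(l)=\|\omega\|_\infty=1$. Every $\alpha$ with $\df\alpha=\mu$ can be written uniquely as
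\[
\alpha=\alpha^*+\xi+s\omega,\qquad s=\alpha(l)-\tfrac12,\quad P\xi=\xi,\quad\xi(l)=0 .
\]
If $|s|\le\eta$ and $\|\xi\|_\infty\le2\eta$, then Lemmas~\ref{lem:green} and~\ref{lem:mindist} show that $|\alpha(e)|\le\frac12-\frac R4+3\eta+o(1)<0.45$ for $e\ne\pm l$. So this region lies in $C_\mu$ for $s\le0$ and in $C_\nu$ for $s\ge0$. We use three subsets of it:
\begin{itemize}
\item the \emph{tube} $\{|s|\le\eta^3,\ \|\xi\|_\infty\le2\eta\}$;
\item the \emph{inner tube} $\{|s|\le\eta^3,\ \|\xi\|_\infty\le\eta\}$;
\item the \emph{gate} $\{|s|\le M/\beta,\ \|\xi\|_\infty\le2\eta\}$.
\end{itemize}
These sets are unchanged if $\mu$ and $\nu$ are exchanged, and distinct tubes are disjoint.

Let $y(s)$ increase from $0$ to $1$, with $y'(s)$ proportional to $\e^{-\beta|s|/2}\chr_{\{|s|\le M/\beta\}}$. We use $(y,\xi)$ as coordinates in the gate. The direction $\frac12\codf\chr_l$ of the coordinate lines is parallel to $\nabla s$, so
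\begin{equation}\label{eq:direction}
\nabla y\cdot\nabla\phi=|\nabla y|^2\phi_y,\qquad|\nabla\phi|^2\ge|\nabla y|^2\phi_y^2 .
\end{equation}
Let $\gamma_l$ be the law of $\zeta$ conditioned on $\zeta(l)=0$, restricted to $\{\|\cdot\|_\infty\le2\eta\}$. Its mass is $1-O(\e^{-c\beta})$.

Finally, define the convex function $\Gamma$ and the \emph{core} $C^\circ_\mu\subset C_\mu$ by
\[
\Gamma(\alpha):=\sum_e\big(|\alpha(e)|-\tfrac12+\eta^3\big)_+-\eta^3,\qquad
C^\circ_\mu:=\{\df\alpha=\mu,\ \Gamma(\alpha)\le-M/\beta\}.
\]
Then $\Gamma=s$ in the tube, and $\gamma_\mu(C^\circ_\mu)\ge1-\e^{-c\beta}$. Let $\bar\phi_\mu$ be the $\Pi$--average of $\phi$ over the core, and let $\Dir_\mu(\phi)$ be the part of $\Dir(\phi)$ coming from the core.

\begin{lemma}\label{lem:gate}
\textup{(a)} In the gate, $\beta^{-1}|\nabla y|^2d\Pi=(1+\varepsilon_\eta)\,c_{\mu\nu}\,dy\,\gamma_l(d\xi)$.

\textup{(b)} $c_{\mu\nu}\int(\phi|_{y=0}-\bar\phi_\mu)^2d\gamma_l\le\varepsilon_\eta\Dir_\mu(\phi)$, and likewise for $y=1$ and $\nu$.

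\textup{(c)} Let $\mathsf E_\mu$ be the set of $\alpha$ with $\df\alpha=\mu$ which lie in no inner tube of $\mu$ and have $|\alpha(e)-\frac12|\le\eta^3$ for some oriented edge $e$. Then $\gamma_\mu(\mathsf E_\mu)\le\e^{-\beta(c_0+\eta^2/10)}$, provided that $\eta$ is below an absolute constant.
\end{lemma}

\begin{proof}
(a) For $|s|\le\eta$ and $\|\xi\|_\infty\le2\eta$ we have $E_n=\frac12\|\alpha\|^2-s_+$. Moreover $\<\alpha^*,\xi\>=0$ and $\<\alpha^*,\omega\>=\frac12+O(1/n)$. Hence
\[
E_n=\tfrac12\|\alpha^*\|^2+\tfrac12\|\xi\|^2-|s|\big(\tfrac12+O(\eta)\big).
\]
By \eqref{eq:move} and \eqref{eq:bare}, the density of $s$ at zero under $\Pi_\mu\gamma_\mu$ is
\[
\Pi_\mu\sqrt{\beta/2\pi R_l}\;\e^{-\beta(R_l/2+W(\nu)-W(\mu))^2/2R_l}=(2+o(1))\,c_{\mu\nu}.
\]
The change to the coordinates $(s,\xi)$ is linear, so in this region
\begin{equation}\label{eq:density}
d\Pi=(2+o(1))\,c_{\mu\nu}\,\e^{\beta|s|(1/2+O(\eta))}\,ds\,\gamma_l(d\xi).
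\end{equation}
Now use $|\nabla s|^2=2$, $y'=\frac\beta4\e^{-\beta|s|/2}/(1-\e^{-M/2})$, and $M\eta=\eta^{1/2}$.

(b) The segments $-\eta\le s\le-M/\beta$ lie in the core, and on them $c_{\mu\nu}\e^{\beta|s|/3}ds\,d\gamma_l\le d\Pi$. Let $\tilde\phi(\xi)$ be the average of $\phi$ over $-\eta\le s\le-\eta/2$. The Cauchy--Schwarz inequality along each segment, with weight $\e^{\beta|s|/3}$, gives
\[
c_{\mu\nu}\int(\phi|_{y=0}-\tilde\phi)^2d\gamma_l\le C\e^{-M/3}\Dir_\mu(\phi).
\]
Applying \eqref{eq:poincare} on the core, we also have
\[
c_{\mu\nu}\int(\tilde\phi-\bar\phi_\mu)^2d\gamma_l\le C_\eta\e^{-\beta\eta/6}\int_{C^\circ_\mu}(\phi-\bar\phi_\mu)^2d\Pi\le\e^{-c\beta}\Dir_\mu(\phi).
\]

(c) If the move across $e$ is not a hop, then $(\frac12-\alpha_\mu(e))^2/2R_e\ge c_0+c$ with an absolute $c>0$. Near a dislocation this follows from Lemma~\ref{lem:green}(b), since $R_e\to R$. Far from the dislocations it holds because $\alpha_\mu(e)$ is small, $R_e\le1$ and $c_0<\frac18$. For a hop, $|s|\le\eta^3$ has probability at most $\e^{-\beta(c_0-C\eta^3)}$. Given such an $s$, each $\xi(e)$ is Gaussian with mean $O(\eta^3)$ and variance at most $1/\beta$. So $\|\xi\|_\infty>\eta$ has conditional probability at most $n^C\e^{-\beta\eta^2/8}$. A union bound finishes the proof.
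\end{proof}

In the remaining sections we write
\[
k_n:=\Tn r_n=\beta/\theta_n^2,\qquad k_{\mu\nu}:=\Tn c_{\mu\nu}/\Pi_\mu=k_n\e^{-\beta(W(\nu)-W(\mu))/2}.
\]
Given $(x,p)$, let $\mathsf r^i_\pm$ and $\mathsf l^i_\pm$ be the positive right and left eigenvectors of $\mathsf M_i$, with $\theta_n$ in place of $\theta$, normalised to have sum $2$. For a bare $\mu$, let $\mathsf r_\mu$ and $\mathsf l_\mu$ be the products over $i$ of the entries corresponding to the types of its faces. Since $Z(\mathsf z)=q+O(|\mathsf z|^2)$, these are $1+O(\theta_n^2)$ in $C^1_{\rm loc}$ as functions of $(x,p)$. They equal $1$ if $q\ne3$.

\section{Proof of Theorem~\ref{th:LDP}: the upper bounds}\label{sec:upper}

Fix $\K$ containing a neighbourhood of $\overline U$. Fix $N_1$ for which Theorem~\ref{th:landscape}(2) applies, with constant $\kappa$, and fix $N_2$. Let $\O\subset\Omega$ be the open set on which every bond--length form $\alpha$ has $\df\alpha\in\Sigma(N_1,\K)$ and at most $N_2$ edges with $|\alpha(e)|\ge0.45$. Let $\tau_\O$ be the exit time of $u_t$ from $\O$. We write $X=X(\mu(u))$.

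\subsection{A weighted estimate}

\begin{proposition}\label{prop:weight}
For $f\in C^2(\Pos)$ and small $\eps>0$ there is a bounded function $F$ on $\O$, with bounded gradient, such that $F=\beta(f-\frac12\E)(X)+o(\beta)$ and, for all $\phi\in H^1_0(\O)$,
\begin{equation}\label{eq:weighted}
\Tn\Big(\Dir(\phi)-\frac{(1-\eps)^2}\beta\int|\nabla F|^2\phi^2d\Pi\Big)\ge-\beta\int\big(\Ham_\theta(X,\nabla f(X))+C\eps\big)\phi^2d\Pi .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the weight on configurations.} For bare $\mu$ with position $x$ near $\K$, evaluate $\mathsf r_\mu,\mathsf l_\mu$ at $(x,\nabla f(x))$ and set
\[
h_\mu:=\e^{\beta f(x)}\mathsf r_\mu,\qquad h^*_\mu:=\e^{\beta(W(\mu)-W_n-f(x))}\mathsf l_\mu,\qquad F_\mu:=\tfrac12\log(h_\mu/h^*_\mu).
\]
A hop changes $\log h$ and $\log h^*$ by $O(\theta_n)$. Summing over the hops from $\mu$, we claim that
\begin{equation}\label{eq:eigen}
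\sum_\nu k_{\mu\nu}\Big(\frac{h_\nu}{h_\mu}-1\Big)=\beta\Ham_\theta(x,\nabla f(x))+o(\beta),\qquad\text{and the same holds for }h^* .
\end{equation}
If the increments of $W$ and $f$ are replaced by their linear parts and the eigenvectors are frozen, these are the eigenvalue equations for the $\mathsf M_i$. By \eqref{eq:bare}, the errors made in the exponents are $o(\theta_n)$, and their sum over the hops of one dislocation is $o(\theta_n^2)$. The exponentials are $1+O(\theta_n)$, so the total error is $k_n\,o(\theta_n^2)=o(\beta)$.

For other $\mu\in\Sigma(N_1,\K)$, let $F_\mu$ be the value at the bare configuration with position $X(\mu)$.

\emph{Step 2: typical states.} Call $\alpha\in C_\mu$ \emph{typical} in the following cases:
\begin{itemize}
\item $\mu$ is bare and $\|\alpha\|_\infty\le\frac12-\eta^3$;
\item $\mu$ is not bare and $\<\zeta,z\>\le\sqrt{2c_0-\kappa}\,\|Pz\|$ for all integer $z$ with $\|z\|_1\le N_2$.
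\end{itemize}
For $u,u'\in\O$, let $\mathsf d(u,u')$ be the infimum, over paths in $\O$ joining them, of the Euclidean length spent outside the typical set. We claim that
\begin{equation}\label{eq:agmon}
|F_{\mu(u)}-F_{\mu(u')}|\le C_\eta\theta_n\big(1+\mathsf d(u,u')\big).
\end{equation}

Let $\ell$ be a small constant. If a path in $\O$ has length at most $\ell$, then bond--length forms at its ends satisfy $\alpha'=\alpha+\df v-z$, where $\|\df v\|\le C\ell$ and $z$ is an integer form with $\|z\|_1\le N_2$. Suppose that both are typical. If one of their configurations $\mu,\mu'$ is bare, then $z=0$ once $C\ell<\eta^3$. Otherwise $Pz=\zeta-\zeta'+\df v$, and so
\[
\|Pz\|^2\le\big(2\sqrt{2c_0-\kappa}+C\ell\big)\|Pz\| .
\]
The bracket is less than $2\sqrt{2c_0}=\sqrt R$ for small $\ell$, so $Pz=0$ by Lemma~\ref{lem:mindist}. In both cases $\alpha_\mu-\alpha_{\mu'}=z$. It follows that $\alpha_\mu-\alpha_{\mu'}$ is integer--valued for any two typical points on a path whose atypical length is at most $\ell/2$.

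This difference is a sum of two terms. One is the difference of two bare fields, which is at most $\frac34$ on each edge. The other has $\ell^2$ norm at most $2N_1$. An integer form of this kind has $\ell^1$ norm at most $64N_1^2$. Each end of the path is within length $\ell/2$ of a typical point, unless the whole path is that short. So the configurations at the two ends differ by boundedly many moves, and their values of $F_\mu$ differ by $O(\theta_n)$. Subdividing a general path gives \eqref{eq:agmon}.

\emph{Step 3: the weight on $\O$.} If $u$ is typical in a bare cell and $\mu(u')\ne\mu(u)$, then $\mathsf d(u,u')\ge c\eta^3$. Define
\[
F_0(u):=\inf_{u'\in\O}\big[F_{\mu(u')}+\Lambda_\eta\theta_n\mathsf d(u,u')\big].
\]
For large $\Lambda_\eta$, \eqref{eq:agmon} gives $|F_0(u)-F_{\mu(u)}|\le C_\eta\theta_n$, and $F_0=F_\mu$ on the typical part of each bare cell. Moreover $|\nabla F_0|\le\Lambda_\eta\theta_n$, and $\nabla F_0=0$ almost everywhere on the typical set.

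In the tube between $\mu$ and $\nu$, let $h$ and $h^*$ be the functions affine in $y$ with the end values from Step~1. Let $F_1:=\frac12\log(h/h^*)$. This is monotone in $y$, and it agrees with $F_0$ at $|s|=\eta^3$. Let $\vartheta(\xi)$ be a Lipschitz cutoff, equal to $1$ for $\|\xi\|_\infty\le\eta$ and to $0$ for $\|\xi\|_\infty\ge2\eta$. Set $F:=F_0+\vartheta(F_1-F_0)$ in the tubes, and $F:=F_0$ elsewhere. Then
\begin{equation}\label{eq:gradF}
|\nabla F|\le|\nabla F_1|\chr_{\rm gates}+C_\eta\theta_n\chr_A,
\end{equation}
where $A$ is the set of atypical points of $\O$ outside the inner tubes.

\emph{Step 4: the set $A$.} For bare $\mu$, Lemma~\ref{lem:gate}(c) gives $\gamma_\mu(A\cap C_\mu)\le\e^{-c\beta}r_n$. For other $\mu$, a union bound gives $\gamma_\mu(A\cap C_\mu)\le n^C\e^{-\beta(c_0-\kappa/2)}$. In both cases $\|\zeta\|_\infty$ is bounded below on $A$; in the second we use Lemma~\ref{lem:mindist}. In each cell write $\phi^2\le2(\phi-\gamma_\mu(\phi))^2+2\gamma_\mu(\phi^2)$. Lemmas~\ref{lem:hardy} and~\ref{lem:steep} and \eqref{eq:villain} then give
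\begin{equation}\label{eq:A}
\frac{\theta_n^2}\beta\int_A\phi^2d\Pi\le o(1)\Dir(\phi)+\e^{-c\beta}r_n\|\phi\|_\Pi^2 .
\end{equation}

\emph{Step 5: the gates.} Let $b:=\frac12(\log hh^*)_y$. As $h$ and $h^*$ are affine, $b_y+b^2=-(F_1)_y^2$. Integrating $\phi_y^2\ge2b\phi\phi_y-b^2\phi^2$ gives
\[
\int_0^1\big(\phi_y^2-(F_1)_y^2\phi^2\big)dy\ge\big[b\phi^2\big]_0^1,\qquad
b(0)=\frac12\Big(\frac{h_\nu}{h_\mu}+\frac{h^*_\nu}{h^*_\mu}\Big)-1=O(\theta_n).
\]
The expression for $-b(1)$ is the same with $\mu$ and $\nu$ exchanged. Choose $\eta$ small in terms of $\eps$. By \eqref{eq:direction}, \eqref{eq:gradF}, \eqref{eq:A} and Lemma~\ref{lem:gate}(a), the bracket in \eqref{eq:weighted} is at least
\[
\frac\eps3\Dir(\phi)+(1-\eps)\sum_{\rm gates}c_{\mu\nu}\int\big[b\phi^2\big]_0^1d\gamma_l-\e^{-c\beta}r_n\|\phi\|_\Pi^2 .
\]
By Lemma~\ref{lem:gate}(b), replacing the boundary values of $\phi$ with $\bar\phi_\mu$ and $\bar\phi_\nu$ costs at most $\varepsilon_\eta(\Dir(\phi)+r_n\theta_n^2\|\phi\|_\Pi^2)$. With \eqref{eq:eigen}, the left side of \eqref{eq:weighted} is therefore at least
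\[
\frac\eps4\Tn\Dir(\phi)-\beta\sum_{\mu\text{ bare}}\Pi_\mu\bar\phi_\mu^2\,\Ham_\theta\big(X(\mu),\nabla f(X(\mu))\big)-C\eps\beta\|\phi\|_\Pi^2 .
\]
Finally, \eqref{eq:poincare} and Lemma~\ref{lem:steep} give
\[
\sum_{\mu\text{ bare}}\int_{C_\mu}(\phi-\bar\phi_\mu)^2d\Pi+\sum_{\mu\text{ not bare}}\int_{C_\mu}\phi^2d\Pi\le\e^{-c\beta}\big(\Tn\Dir(\phi)+\|\phi\|_\Pi^2\big).
\]
This allows us to replace the sum over bare $\mu$ by the integral in \eqref{eq:weighted}.
\end{proof}

Let $\widetilde\Pi:=\e^{\beta(W_n+\E(X))}\Pi|_\O$. Its mass is at most $\e^{o(\beta)}$, by Theorem~\ref{th:landscape}(1). Given times $0=t_0\le\dots\le t_k=t\le T$ and functions $f_j\in C^2(\Pos)$, set
\[
J(x):=\sum_{j=1}^k\Big[f_j(x(t_j))-f_j(x(t_{j-1}))-\int_{t_{j-1}}^{t_j}\Ham_\theta(x,\nabla f_j(x))\,ds\Big].
\]

\begin{corollary}\label{cor:moment}
Uniformly in the times $t_j$ and in $\phi$,
\[
\mathbb E\big[\e^{\beta J(X^n)}\phi(u_t);\ t<\tau_\O\big]\le\e^{o(\beta)}\|\phi\|_{L^2(\widetilde\Pi)} .
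\]
\end{corollary}

\begin{proof}
Let $\mathsf S_t$ be the Feynman--Kac semigroup of $u_t$, killed outside $\O$, with potential $-\beta\Ham_\theta(X,\nabla f(X))$. Let $F_\eps=(1-\eps)F$. The bracket in \eqref{eq:weighted} equals the bilinear form $\Dir(\e^{F_\eps}\phi,\e^{-F_\eps}\phi)$. Differentiating the $L^2(\Pi)$ norm in time shows that $\e^{-F_\eps}\mathsf S_t\e^{F_\eps}$ has norm at most $\e^{C\eps\beta t}$. Hence $\e^{-\beta f(X)}\mathsf S_t\e^{\beta f(X)}$ has norm at most $\e^{C\eps\beta}$ on $L^2(\widetilde\Pi)$, and $\eps$ is arbitrary. The claim follows from the Markov property, since on $\O$ the initial law has density at most $\e^{o(\beta)}$ with respect to $\widetilde\Pi$.
\end{proof}

\subsection{Continuity of the positions}
Introduce a grid of times with mesh $n^{-4}/\Tn$. It has $\e^{\beta c_0+o(\beta)}$ points in $[0,T]$. The drift is bounded, so outside an event of probability $\e^{-c\beta n^2}$, no coordinate of $u$ moves by more than $1/n$ between consecutive grid times. We discard that event. Up to the time $\tau_\O$, the configuration is then within $N_2$ moves of its value at the preceding grid time.

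We claim that for all $K,\eps>0$ there is $\delta>0$ with
\begin{equation}\label{eq:modulus}
\Prob\big[\,|X^n_t-X^n_{t'}|>\eps\text{ for some }t,t'\le T\wedge\tau_\O\text{ with }|t-t'|\le\delta\,\big]\le\e^{-\beta K}.
\end{equation}
Cover $\K$ by finitely many balls of radius $\eps/8$. For each ball take $f$ equal to $0$ on it, and equal to $K+2c_0+2$ outside the concentric ball of twice the radius. For grid times $t'<t$, apply Corollary~\ref{cor:moment} with the function $0$ on $[0,t']$ and $f$ on $[t',t]$. If $\delta$ is small, a passage from the ball to the outside of the larger ball has probability at most $\e^{-\beta(K+2c_0+1)}$. A union bound over pairs of grid times proves \eqref{eq:modulus}.

\subsection{The exit from $\O$}
Suppose that $0<\tau_\O\le\tau_n$. At time $\tau_\O$ the position is still in the interior of $\K$. So at the last grid time before $\tau_\O$, the state lies in one of the following subsets of $\O$:
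\begin{itemize}
\item $\mathcal A_1$, where more than $N_2$ edges have $|\alpha(e)|\ge0.44$;
\item $\mathcal A_2$, where some lift $\alpha'$ has $\|\alpha'\|_\infty\le\frac12+\frac2n$ and $\exc(\df\alpha')>N_1$.
\end{itemize}
If also $\mathsf e_n\le N_1$, then the state lies in $\mathcal A_1$.

We first show that if $\mathcal A\subset\O$ and $\widetilde\Pi(\mathcal A)\le\e^{-\beta(c_0+3K)}$, then
\begin{equation}\label{eq:visit}
\Prob\big[u_t\in\mathcal A\text{ at some grid time }t<\tau_\O,\ t\le T\big]\le\e^{-\beta K+o(\beta)} .
\end{equation}
Take $\eps$ and $\delta$ as in \eqref{eq:modulus}. Let $\phi(u)$ be the probability, starting from $u$, that $u_t\in\mathcal A$ and $|X^n_t-X^n_0|\le\eps$ at some grid time $t\le\delta$. Since $\Pi$ is invariant,
\[
\int\phi^2d\widetilde\Pi\le\int\phi\,d\widetilde\Pi\le\e^{\beta(c_0+C\eps)}\widetilde\Pi(\mathcal A)\le\e^{-2\beta K}
\]
for small $\eps$. Split $[0,T]$ at grid times into boundedly many intervals of length at most $\delta$. Corollary~\ref{cor:moment} with $J=0$, applied at the start of each, gives \eqref{eq:visit}.

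Consider $\mathcal A_1$. For $\mu\in\Sigma(N_1,\K)$, at most $CN_1^2$ edges have $|\alpha_\mu(e)|>0.4$. On $\mathcal A_1$ there are therefore $j\ge N_2-CN_1^2$ edges with $|\zeta(e)|\ge0.04$. A signed sum of $j$ values of $\zeta$ has variance at most $j/\beta$, so this event has probability at most $n^{Cj}\e^{-(0.04)^2\beta j/2}$. Thus $\mathcal A_1$ satisfies the hypothesis of \eqref{eq:visit} if $N_2$ is large in terms of $N_1$ and $K$. The same estimate bounds the probability that $u_0\notin\O$.

Consider $\mathcal A_2$. Here $\alpha'$ differs from the bond--length form on at most $N_2$ edges, and $\e^{-\beta E_n}\le C\e^{-\beta\|\alpha'\|^2/2}$. So $\widetilde\Pi(\mathcal A_2)$ is at most $C$ times the sum of $\e^{\beta(W_n+\E(X(\mu))-W(\mu))}$ over configurations near $\K$ with $N_1<\exc(\mu)\le N_1+N_2$. We now choose $N_1$.
\begin{itemize}
\item For statement (2), take $N_1$ from Theorem~\ref{th:landscape}(1) at level $c_0+3K+1$. Then \eqref{eq:visit} applies to $\mathcal A_2$.
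\item For the first part of (3), take $N_1=0$. Then $\mathcal A_2$ is contained in the union of the sets $\mathsf E_\mu$, for a fixed $\eta$. By Lemma~\ref{lem:gate}(c), \eqref{eq:visit} applies for $K\le K_*:=\eta^2/40$.
\item For the second part of (3), take $N_1=1$. On the event $\{\mathsf e_n\le1\}$ only $\mathcal A_1$ is needed.
\end{itemize}
In the first two cases $\Prob[\tau_\O\le\tau_n]\le\e^{-\beta K+o(\beta)}$, and $\mathsf e_n\le N_1$ off this event. In the third case the same bound holds for $\Prob[\tau_\O\le\tau_n,\ \mathsf e_n\le1]$.

\subsection{Conclusion}
It remains to bound the probability of $\mathcal F_{K,\eps}\cap\{\tau_n<\tau_\O\}$. Let $\delta_j$ be given by \eqref{eq:modulus} for the tolerance $1/j$. Let $\mathcal Y$ be the compact set of paths in $\K$ which start at $x_0$ and satisfy $|x(t)-x(t')|\le1/j$ whenever $|t-t'|<\delta_j$, for every $j$. By the Arzel\`a--Ascoli argument, finitely many of these conditions place the stopped path $X^n_{\cdot\wedge\tau_n}$ in any prescribed uniform neighbourhood of $\mathcal Y$. So it leaves that neighbourhood with probability at most $C\e^{-\beta K}$.

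By compactness, it now suffices to treat the event that $(\tau_n,X^n_{\cdot\wedge\tau_n})$ lies in a small neighbourhood of a given $(t,x)\in[0,T]\times\mathcal Y$. If $\Act_t(x)\le K$, continue $x$ beyond $t$ by the flow $\dot x=\nabla_p\Ham_\theta(x,0)$, which has zero cost. This path shows that $\mathcal F_{K,\eps}$ does not occur. If $\Act_t(x)>K$, then $\Act_{t'}(x)>K$ for some $t'<t$. By convex duality, $\Act_{t'}(x)$ is the supremum of the functionals $J(x)$ with final time $t'$; functions $f_j$ which are affine near the path suffice. So one of them exceeds $K$ on a neighbourhood of $x$, and Corollary~\ref{cor:moment} bounds the probability by $\e^{-\beta K+o(\beta)}$. This proves (2) and (3). \qed

\begin{proof}[Proof of Corollary~\ref{cor:DDD}]
The equation is $\dot x=\nabla_p\Ham_\theta(x,0)$, and its solution is the only path of zero cost. Let $U$ contain a neighbourhood of this solution. By compactness and lower semicontinuity, every path of sufficiently small cost $K$ stays close to it. Apply (2) or (3) with such a $K$. Outside an event of probability $\e^{-c\beta}$, $X^n$ is close to the solution up to $\tau_n$, and $\tau_n<\tau_\O$. The jumps of $X^n$ before $\tau_\O$ are $O(1/n)$, so $\tau_n=T$.
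\end{proof}

\section{Proof of Theorem~\ref{th:LDP}: the lower bound}\label{sec:lower}

Shifting $p_i$ by half the change in $\partial_i\E$ leaves $\mathsf z_i$ fixed. It follows that locally $|\Lag_\theta(x,v)-\Lag_\theta(x',v)|\le C|x-x'|(1+|v|)$. By mollifying $\dot x$ and using Jensen's inequality, we may assume that $x$ is smooth. Let $\eps_0$ be the tolerance in statement (1), and let $\eps$ be small. Extend $x$ smoothly to $[0,T']$, where $T'=T+\eps$, and translate it by $o(1)$ so that $x(0)=X(\mu^n)$. Near $x(t)$ we identify bare configurations with points of $(\L^*)^m$.

\subsection{A travelling density}
Define $\mathsf p(t)$ by $\nabla_p\Ham_{\theta_n}(x,\mathsf p)=\dot x$. Evaluate $\mathsf r_\mu,\mathsf l_\mu$ at $(x(t),\mathsf p(t))$, and set
\[
h_\mu:=\e^{\beta\mathsf p\cdot X(\mu)}\mathsf r_\mu,\qquad s_{\mu\nu}:=\log(h_\nu/h_\mu)=O(\theta_n).
\]
For a hop of the $i$th dislocation by $\avec$, let $k^0_{\mu\nu}:=k_n\e^{-\theta_n\partial_i\E(x(t))\cdot\avec/2}$. Let $\mathsf A$ be the generator on $(\L^*)^m$ with rates $k^0_{\mu\nu}\e^{s_{\mu\nu}}$. The eigenvalue equations, and their derivatives in $p$, show three things. The periodic measure $\lambda_\mu:=\mathsf l_\mu\mathsf r_\mu$ is invariant for $\mathsf A$. The mean velocity under $\lambda$ is $n\dot x$. Finally, the $\lambda$--mean of
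\begin{equation}\label{eq:cost}
\sum_\nu k^0_{\mu\nu}\big(1-\e^{s_{\mu\nu}}+s_{\mu\nu}\e^{s_{\mu\nu}}\big)
\end{equation}
is $\beta(\mathsf p\cdot\dot x-\Ham_{\theta_n})=\beta\Lag_{\theta_n}(x,\dot x)$.

The time reversal $\mathsf A^\dagger$ of $\mathsf A$ has mean velocity $-n\dot x$. If $q=3$, its drift for one dislocation takes two values $v_\pm$, with total jump rates $k_\pm$. Shifting the faces of type $\pm$ by the bounded vector $\pm(v_+-v_-)/2(k_++k_-)$ makes these drifts equal. So in all cases there are coordinates $Y(\mu)=nX(\mu)+O(1)$, smooth in $t$, with $\mathsf A^\dagger Y=-n\dot x$.

Let $\Phi(\mathsf y):=\exp\big(-\sum_{j=1}^{2m}(1+\mathsf y_j^2)^{1/2}\big)$, in coordinates given by a basis of lattice translations. Define the probability vector
\[
p_\mu(t)\propto\lambda_\mu\,\Phi\Big(\frac{Y(\mu)-nx(t)}{w(t)}\Big),\qquad w(t)^2:=\min\{1+k_nt,\ k_n/\log n\}.
\]
The width $w$ is chosen so that
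\begin{equation}\label{eq:width}
\int_0^{T'}\big(k_nw^{-2}+\beta w^{-1}\big)dt=O(\log n)+o(\beta)=o(\beta).
\end{equation}
For a function $\bar g$ on $(\L^*)^m$, let $\mathcal Q:=\sum_{\mu\to\nu}p_\mu(\bar g_\nu-\bar g_\mu)^2$, summed over all hops. Up to bounded factors, $p$ is a product of two--sided geometric laws of scale $w$ and the uniform law on the types. Hence
\begin{equation}\label{eq:discretePoincare}
\Var_p\bar g\le Cw^2\mathcal Q .
\end{equation}
Expand $\mathsf A^*p=\lambda\,\mathsf A^\dagger(p/\lambda)$ to second order. The terms containing $n\dot x$ cancel in $\dot p-\mathsf A^*p$, and $\dot w/w\le k_n/w^2$. So $(\dot p-\mathsf A^*p)/p$ has mean zero and variance at most $C(1+k_nw^{-2})^2$ under $p$. With \eqref{eq:discretePoincare}, this gives
\begin{equation}\label{eq:transport}
\Big|\sum_\mu\dot p_\mu\bar g_\mu-\sum_\mu p_\mu(\mathsf A\bar g)_\mu\Big|\le C\,(w+k_n/w)\,\mathcal Q^{1/2}.
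\end{equation}

\subsection{Extension to $\Omega$}
For bare $\mu$, put $\chi_\mu(u):=1-y(\Gamma(\alpha))$ if $u$ has a lift $\alpha$ with $\df\alpha=\mu$ and $\Gamma(\alpha)\le M/\beta$, and $\chi_\mu(u):=0$ otherwise. Such a lift has at most one edge with $|\alpha(e)|\ge\frac12-M/\beta$. It is therefore unique, and the supports of $\chi_\mu$ and $\chi_\nu$ meet only if $\mu$ and $\nu$ are equal or differ by a hop. The function $\chi_\mu$ equals $1$ on the core and $1-y$ in the gates of $\mu$. On its support $\Pi\le\e^M\Pi_\mu\gamma_\mu$. By Lemma~\ref{lem:gate},
\begin{equation}\label{eq:chi}
\Dir(\chi_\mu)\le Cr_n\Pi_\mu,\qquad\int_{\text{outside the gates of }\mu}|\nabla\chi_\mu|^2d\Pi\le\e^{-c\beta}r_n\Pi_\mu .
\end{equation}

Let $\delta_n:=(\log n/\beta)^{1/4}$. Let $\vartheta_\mu(t)$ be a Lipschitz cutoff, equal to $1$ for $|X(\mu)-x(t)|\le\delta_n$ and to $0$ beyond $2\delta_n$. Put $\rho_\mu:=p_\mu/\Pi_\mu$ and $h^*_\mu:=\rho_\mu/h_\mu$, and define
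\[
h:=\sum_\mu\vartheta_\mu h_\mu\chi_\mu,\qquad h^*:=\sum_\mu\vartheta_\mu h^*_\mu\chi_\mu,\qquad\rho:=hh^* .
\]
A hop changes $\log h_\mu$ and $\log h^*_\mu$ by $O(b)$, where $b:=\theta_n+1/w$ is bounded. Hence
\begin{equation}\label{eq:fisher}
|\nabla\rho|^2/\rho\le C\sum_\mu\vartheta_\mu^2\rho_\mu|\nabla\chi_\mu|^2 .
\end{equation}
Since $n\delta_n/w\gg\log n$, the mass of $p$ beyond distance $\delta_n/2$ from $x(t)$ is smaller than any power of $n$.

\subsection{The differential inequality}
Let $\mathcal U$ be the open set of pairs $(t,u)$ for which $u$ has a lift $\alpha$ with $\df\alpha$ bare, $|X(\df\alpha)-x(t)|<\eps_0/2$ and $\Gamma(\alpha)<\eta^3/2$. It contains the support of $\rho$, and $\exc(\mu(u))\le1$ on it. Let $\psi(t,u)$ be the probability that the process started from $u$ at time $t$ remains in $\mathcal U$ until $T'$. Set
\[
g:=\log\big(\psi+\e^{-\beta K}\big),\qquad K:=\Act_T(x)+1 .
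\]
Then $|g|\le\beta K$. In $\mathcal U$, $\e^g$ solves the backward Kolmogorov equation, and it is locally in $W^{2,1}_p$ because the drift is bounded. Hence
\begin{equation}\label{eq:nash}
\frac d{dt}\int\rho g\,d\Pi=\int\dot\rho\,g\,d\Pi+\frac{\Tn}\beta\int\big(\nabla\rho\cdot\nabla g-\rho|\nabla g|^2\big)d\Pi .
\end{equation}
Let $\bar g_\mu$ be the core average where $\vartheta_\mu>0$, and zero elsewhere. The cores carry all but a fraction $\e^{-c\beta}$ of the mass, and $|g|\le\beta K$. Therefore
\[
\int\rho g\,d\Pi=\sum p_\mu\bar g_\mu+o(1),\qquad\int\dot\rho\,g\,d\Pi=\sum\dot p_\mu\bar g_\mu+o(1).
\]

Put $\mathcal I:=\beta^{-1}\int\rho|\nabla g|^2d\Pi$, and set aside $-\eps\Tn\mathcal I$ from the last term of \eqref{eq:nash}. The remaining integrand is at most $|\nabla\rho|^2/\rho$. By \eqref{eq:chi} and \eqref{eq:fisher}, it contributes at most $o(1)$ outside the gates with $\vartheta_\mu=\vartheta_\nu=1$.

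In such a gate, $h$ and $h^*$ are affine in $y$. So $j:=h^*h_y-hh^*_y=h^*_\mu h_\nu-h_\mu h^*_\nu$ is constant, and $|j|\le Cb\rho_\mu$. With $\tilde g:=g-\log h$, we have the identity
\[
\rho_yg_y-\rho g_y^2=h_yh^*_y-j\tilde g_y-\rho\tilde g_y^2 .
\]
Apply \eqref{eq:direction} and Lemma~\ref{lem:gate}(a), with $\eta$ small in terms of $\eps$. The factors $1+\varepsilon_\eta$ and $1-\eps$ add at most $3\eps\rho g_y^2+\eps\rho_y^2/\rho\le\rho\tilde g_y^2+C\eps b^2\rho_\mu$ to the left side of the identity. The gate therefore contributes at most
\[
\Tn c_{\mu\nu}\int\Big[(h_\nu-h_\mu)(h^*_\nu-h^*_\mu)+j\big(s_{\mu\nu}-[g]_{y=0}^{y=1}\big)+C\eps b^2\rho_\mu\Big]d\gamma_l .
\]
By Lemma~\ref{lem:gate}(b), replacing $[g]_0^1$ with $\bar g_\nu-\bar g_\mu$ in all gates costs at most $\varepsilon_\eta(k_nb^2+\Tn\mathcal I)$. Parts (a) and (b) of that lemma also give $k_n\mathcal Q\le C\Tn\mathcal I+o(1)$. Splitting the term of each gate between its two hops, we obtain
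\begin{align*}
\frac d{dt}\int\rho g\,d\Pi\le{}&\sum_\mu\dot p_\mu\bar g_\mu+\sum_{\mu\to\nu}p_\mu k_{\mu\nu}\Big[1-\e^{s_{\mu\nu}}+s_{\mu\nu}\e^{s_{\mu\nu}}-\e^{s_{\mu\nu}}(\bar g_\nu-\bar g_\mu)\Big]\\
&+C\eps k_nb^2-c\eps k_n\mathcal Q+o(1),
\end{align*}
where the second sum is over hops with $\vartheta_\mu=\vartheta_\nu=1$.

For these hops $k_{\mu\nu}=k^0_{\mu\nu}(1+o(\theta_n))$, by \eqref{eq:bare}. Replacing $k$ with $k^0$ and summing over all hops costs $o(\beta)+o(\theta_n)k_n\mathcal Q^{1/2}$. The law of the types under $p$ is within $O(1/w)$ of their law under $\lambda$. We now use \eqref{eq:cost} and \eqref{eq:transport}, and absorb the terms in $\mathcal Q^{1/2}$ by Young's inequality. This gives
\begin{equation}\label{eq:final}
\frac d{dt}\int\rho g\,d\Pi+c\eps k_n\mathcal Q\le\beta\big(\Lag_\theta(x,\dot x)+C\eps\big)+C_\eps\big(k_nw^{-2}+\beta w^{-1}\big).
\end{equation}

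\subsection{Conclusion}
Integrating \eqref{eq:final}, with \eqref{eq:width} and $|g|\le\beta K$, gives $\int_0^{T'}k_n\mathcal Q\,dt\le C_\eps\beta$. So $\mathcal Q(t_0)\le C_\eps\beta$ for some $t_0\le1/k_n$. At that time $w^2\le2$ and $n|x(t_0)-x(0)|\le C\theta_n$, whence $p_{\mu^n}(t_0)\ge c$. By \eqref{eq:discretePoincare},
\[
\bar g_{\mu^n}(t_0)\ge\sum_\mu p_\mu(t_0)\bar g_\mu(t_0)-C_\eps\sqrt\beta .
\]
At time $T'$ we have $g\ge0$ on the support of $\rho$. Integrating \eqref{eq:final} over $[t_0,T']$ therefore yields
\[
\bar g_{\mu^n}(t_0)\ge-\beta\big(\Act_T(x)+C\eps\big).
\]
By Jensen's inequality and the choice of $K$, the average of $\psi(t_0,\cdot)$ over the core of $\mu^n$ is at least $\frac12\e^{-\beta(\Act_T(x)+C\eps)}$. The core carries at least half of the initial law. The process is homogeneous in time and $t_0\to0$, so with probability at least $\frac14\e^{-\beta(\Act_T(x)+C\eps)}$ we have $(t_0+t,u_t)\in\mathcal U$ for all $t\le T$. This implies the event in statement (1) with tolerance $\eps_0$. Letting $\eps\to0$ completes the proof of Theorem~\ref{th:LDP}. \qed

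\end{document}
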